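\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Roman{externaltheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\operatorname{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Dimension-free scalar-integral bounds]{Integral of Scalar Curvature:\\ Dimension-Free Asymptotic Bounds and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be complete and noncompact, with nonnegative sectional curvature. For $n\le6$, Xu proved that $\lim_{r\to\infty}r^{2-n}\int_{B_p(r)}\Sc\,dV\le8\pi\omega_{n-2}(1-\AVR)$. We prove this inequality and its rigidity in every dimension when $\AVR\ge1-\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant. More precisely, the optimal coefficient $4\pi\omega_{n-2}$ holds up to a factor that tends to one as $\AVR\to1$, uniformly in $n$. The proof uses a dimension-free estimate for the angle at infinity between opposite rays.
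\end{abstract}
\maketitle

\section*{Introduction}

On a complete noncompact surface of nonnegative curvature, total curvature is determined by topology and area growth. By the work of Cohn-Vossen \cite{CV} and Hartman \cite{Ha},
\[
\int_\Sigma\Sc\,dA=4\pi\bigl(\chi(\Sigma)-\AVR(\Sigma)\bigr).
\]
Here $\AVR(M^n,g)=\lim_{r\to\infty}\operatorname{Vol}B_p(r)/(\omega_nr^n)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. Yau \cite[Problem 9]{Yau} asked for analogues in higher dimensions. Under $\Ric\ge0$ the quantity $r^{2-n}\int_{B_p(r)}\Sc\,dV$ can be unbounded \cite{XuCollapse}, although it is bounded when $\AVR>0$ \cite{XuNoncollapse}. Under nonnegative sectional curvature, Petrunin \cite{Pe} bounded it by a constant depending only on $n$.

From now on $(M^n,g)$ is complete, connected, noncompact and without boundary, with $n\ge3$ and $K_g\ge0$. Xu \cite{Xu} showed that
\[
L(M,g)=\lim_{r\to\infty}r^{2-n}\int_{B_p(r)}\Sc\,dV
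\]
exists, and that for $3\le n\le6$
\begin{align}
L(M,g)&\le4\pi\omega_{n-2}\bigl(\chi(M)-\AVR(M,g)\bigr),\tag{$*$}\label{eq:Euler}\\
L(M,g)&\le8\pi\omega_{n-2}\bigl(1-\AVR(M,g)\bigr).\tag{$**$}\label{eq:Xu}
\end{align}
Equality in \eqref{eq:Xu} occurs only for $\R^n$ and $(\mathbb S^2,h)\times\R^{n-2}$. The restriction on $n$ comes from the higher terms of the Gauss--Bonnet--Chern formula, which have no sign. For dimension three see also \cite{CLL,Hu3}. In arbitrary dimension, \eqref{eq:Xu} holds if $M$ has a pole or a soul of positive dimension \cite{Xu}, and if $M$ is a convex hypersurface \cite{HZ}.

For general $M$ with $n\ge7$, the known estimates carry constants that depend on $n$. Put
\[
\delta=1-\AVR(M,g).
\]
Jiang and Li proved $\int_{B_p(r)}\Sc\,dV\le C(n)\delta r^{n-2}$; see the account in \cite{Hu}. The closest earlier result is due to Hu \cite[Theorem 1.1]{Hu}. It gives, at every radius,
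\[
r^{2-n}\int_{B_p(r)}\Sc\,dV\le4\pi\omega_{n-2}\delta+C_n\delta^2\qquad(\delta\le\delta_n).
\]
Its proof builds almost isometric coordinates, and the threshold $\delta_n$ is of order $n^{-5/2}$. Thus the range of volume ratios in which it yields \eqref{eq:Xu} shrinks to the single value $1$ as $n\to\infty$. We obtain a range that does not depend on $n$.

\begin{introtheorem}\label{thm:main}
There are absolute constants $\varepsilon_0,C>0$ such that, in every dimension $n\ge3$, the condition $0<\delta\le\varepsilon_0$ implies
\[
L(M,g)\le4\pi\omega_{n-2}\,\delta\,\Bigl(1+C\delta\sqrt{\log(1/\delta)}\Bigr).
\]
Moreover, if $\AVR(M,g)\ge1-\varepsilon_0$, then \eqref{eq:Xu} holds, with equality exactly when $(M,g)\cong\R^n$.
\end{introtheorem}

A manifold with $\AVR>0$ has a point soul, so $\chi(M)=1$. Theorem \ref{thm:main} is therefore \eqref{eq:Euler} up to a factor $1+o(1)$ that is uniform in the dimension. The leading coefficient is optimal, since $L=4\pi\omega_{n-2}\delta$ for the product of $\R^{n-2}$ with any complete nonnegatively curved plane.

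\begin{remark}
The mixed discriminant of the Hessians of two convex functions is nonnegative. When their gradients are almost opposite, integrating it by parts bounds the Ricci curvature from above. This use of strainers \cite{BGP} is close to the arguments of Petrunin \cite{Pe} and Lebedeva--Petrunin \cite{LP}. We apply it to the Busemann functions of two opposite rays, with a Gaussian weight whose center moves along one of them. The main term then integrates to at most $\delta$. We pass from Ricci curvature to scalar curvature by contracting a Hessian with the Einstein tensor, as in \cite{Xu}. The measure on rays and the averaged Busemann function are taken from \cite{Hu}.
\end{remark}

The difficulty is that a Gaussian vector has length about $\sqrt n$. For the errors to be independent of $n$, typical opposite rays must form a line up to an angle $O(\delta/\sqrt n)$. Individual pairs of rays can miss by an angle of order $\delta$. The required average estimate is our second result. In it, $j(u)\in[0,1]$ is the asymptotic volume density in the unit direction $u\in T_pM$, which vanishes unless $u$ generates a ray, and $\angle_\infty$ is the angle at infinity.

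\begin{introtheorem}\label{thm:antipode}
If $\delta\le\varepsilon_0$ and $du$ is the uniform probability measure on the unit sphere of $T_pM$, then
\[
\int\min\{j(u),j(-u)\}\,\bigl(\pi-\angle_\infty(u,-u)\bigr)^2\,du\le\frac{C\delta^2}{n},
\]
with an absolute constant $C$. The weight $\min\{j(u),j(-u)\}$ has mean at least $1-2\delta$.
\end{introtheorem}

These results fall short of the natural conjecture, namely that \eqref{eq:Xu} holds for all $n$ and all volume ratios, with coefficient $4\pi\omega_{n-2}$ whenever $\AVR>0$. We do not prove \eqref{eq:Xu} for $n\ge7$ and $\AVR<1-\varepsilon_0$, and we do not remove the remainder in Theorem \ref{thm:main}. The method needs rays that meet at an obtuse angle at infinity, and these may not exist when $\AVR\le1/2$.

\section{Busemann functions and the cone of rays}

Throughout, $C$ denotes an absolute constant that may change from line to line, and $\delta\le10^{-3}$. Fix $p\in M$, put $\rho=d(p,\cdot)$, and identify $T_pM$ with $\R^n$. Write $N_z$ for the Gaussian measure on $\R^n$ with mean $z$ and identity covariance.

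\begin{notation}
Let $\CC\subset\R^n$ be the closed cone of vectors $\xi$ for which $s\mapsto\exp_p(s\xi)$, $s\ge0$, is minimizing. For $\xi\in\CC$ let
\[
b_\xi(x)=|\xi|\lim_{s\to\infty}\bigl(s|\xi|-d(x,\exp_ps\xi)\bigr).
\]
This function is convex \cite{CG}, and $|\nabla b_\xi|=|\xi|$ almost everywhere.

Call $\phi:M\to\R$ \emph{admissible} if it is convex and Lipschitz and $\phi(p)=0$. Its subdifferential $\partial\phi(x)$ is the convex hull of the limits of gradients at $x$. For $\eta\in\CC$ put
\[
\hat\phi(\eta)=\lim_{s\to\infty}\frac{\phi(\exp_ps\eta)}s=\sup_{s>0}\frac{\phi(\exp_ps\eta)}s,\qquad \beta(\xi,\eta)=\hat b_\xi(\eta).
\]
\end{notation}

By Toponogov's theorem, $\beta(\xi,\eta)=|\xi||\eta|\cos\angle_\infty(\xi,\eta)$. In particular $\beta$ is symmetric and $\beta(\xi,\eta)\ge\ip\xi\eta$. The function $\hat\phi$ is $\Lip\phi$-Lipschitz for the pseudometric
\[
d_\infty(\xi,\eta)=\lim_{s\to\infty}s^{-1}d(\exp_ps\xi,\exp_ps\eta)=\bigl(|\xi|^2+|\eta|^2-2\beta(\xi,\eta)\bigr)^{1/2}\le|\xi-\eta|.
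\]
Hence it extends to $\R^n$ with the same Lipschitz constant.

Let $J(s,u)$ be the polar volume density at $p$, set to zero after the cut time. Extend $j(u)=\lim_{s\to\infty}s^{1-n}J(s,u)$ homogeneously of degree zero, and define
\[
d\mu=j(\xi)\,dN_0,\qquad d\mu_*=\min\{j(\xi),j(-\xi)\}\,dN_0 .
\]
Then $\mu$ is carried by $\CC$ and has mass $1-\delta$, and $\mu-\mu_*$ has mass at most $\delta$.

We use three external results.

\begin{externaltheorem}[{\cite[Theorem 4.1 and Lemma 2.5]{Xu}}]\label{ext:Xu}
The limit $L(M,g)$ exists and is finite, and $r^{2-n}\int_{B_p(r)}\Ric(\nabla\rho,\nabla\rho)\,dV\to0$ as $r\to\infty$.
\end{externaltheorem}

In \cite{Xu} the second assertion is stated on annuli, for the unit normal $\nabla F/|\nabla F|$ of a smooth exhaustion with $F/\rho\to1$ and $|\nabla F-\nabla\rho|\to0$. The form above follows from $0\le\Ric\le\Sc g$ and the finiteness of $L$.

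\begin{externaltheorem}[{\cite[Proposition 2.3]{GW}}]\label{ext:GW}
For admissible $\phi$ and $k\ge1$ there is $\phi^k\in C^\infty(M)$ with $|\phi^k-\phi|<1/k$, $|\nabla\phi^k|<\Lip\phi+1/k$ and $\nabla^2\phi^k>-g/k$.
\end{externaltheorem}

\begin{externaltheorem}[{\cite[Lemma 2.1]{Hu}}]\label{ext:Hu}
For almost every $x$, the gradient $\nabla b_\xi(x)$ exists for $\mu$-almost every $\xi$, and the image of $\mu$ under $\xi\mapsto\nabla b_\xi(x)$ is at most the standard Gaussian measure of $T_xM$.
\end{externaltheorem}

For $x\in M$, choose $\tilde x\in\CC$ with $|\tilde x|=\rho(x)$ and $\exp_p\tilde x$ as close to $x$ as possible. Let $X$ denote $\rho(x)$ times the terminal direction of any minimizing segment from $p$ to $x$. Thus $X=\nabla(\rho^2/2)$ almost everywhere.

\begin{lemma}\label{lem:convex}
Let $\phi$ be admissible and $w\in\partial\phi(x)$.
\begin{enumerate}
\item[(a)] We have $\ip wX\ge\phi(x)$. As $\rho(x)\to\infty$, uniformly in $x$, $w$ and $X$,
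\[
\phi(x)=\hat\phi(\tilde x)+o(\rho),\qquad \ip wX=\phi(x)+o(\rho).
\]
\item[(b)] For each $v\in T_xM$ there is $\zeta(v)\in\CC$, independent of $\phi$, with $|\zeta(v)|\le|v|$ and $\ip wv\le\hat\phi(\zeta(v))$.
\item[(c)] If $\eta\in\CC$ and $w'\in\partial b_\eta(x)$, then $\ip w{w'}\le\hat\phi(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inequality is convexity along a minimizing segment. Let $\rho_k=\rho(x_k)\to\infty$. After passing to a subsequence, the initial directions of the segments converge to a unit vector $\zeta\in\CC$. Hinge comparison gives $d(x_k,\exp_p\rho_k\zeta)=o(\rho_k)$. Hence $\phi(x_k)/\rho_k$ and $\hat\phi(\tilde x_k)/\rho_k$ both tend to $\hat\phi(\zeta)$.

Put $y_k=\exp_p(2\rho_k\zeta)$. The comparison angle at $x_k$ between $p$ and $y_k$ tends to $\pi$. So every direction from $x_k$ to $y_k$ equals $X/\rho_k+o(1)$, and convexity gives
\[
\ip w{X/\rho_k}\le\frac{\phi(y_k)-\phi(x_k)}{d(x_k,y_k)}+o(1)=\hat\phi(\zeta)+o(1).
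\]

(b) Put $x_s=\exp_x(sv)$, and let $\zeta(v)$ be a limit point of $\tilde x_s/s$ as $s\to\infty$. Apply (a) to $\ip wv\le(\phi(x_s)-\phi(x))/s$.

(c) We may assume that $|\eta|=1$ and that $w'$ is a limit of gradients. Then $w'$ generates an asymptotic ray, so $b_\eta(\exp_xsw')=b_\eta(x)+s$. Hence $\beta(\eta,\zeta(w'))=1$, which forces $d_\infty(\eta,\zeta(w'))=0$. Now use (b).
\end{proof}

\section{Gaussian measures at large scales}

From now on all integrals over $M$ are taken in the metric $\lambda^{-2}g$, and $\lambda\to\infty$. An admissible function is divided by $\lambda$ and keeps its name. For $a\in\CC$, $t\in\R$ and $\sigma\ge1$, put
\begin{align*}
d\gamma^\sigma&=(2\pi\sigma^2)^{-n/2}e^{-\rho^2/2\sigma^2}dV,& \gamma&=\gamma^1,\\
u_{a,t}&=e^{tb_a-t^2|a|^2/2},& d\mu_{a,t}&=e^{t\beta(a,\cdot)-t^2|a|^2/2}d\mu .
\end{align*}
For admissible $\phi$, the Laplacian $\Delta\phi$ is a nonnegative measure. We write $\int F\Delta\phi\,d\gamma$ as if it were a function.

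The symbol $o(1)$ refers to $\lambda\to\infty$. It is uniform for bounded $t$, but may depend on $M$, on $n$ and on the vectors of $\CC$ involved. Each integral over $M$ below is bounded by a polynomial in the lengths of these vectors, uniformly for $\lambda\ge1$. Therefore the errors can be integrated against $\mu$.

Polar coordinates at $p$ and dominated convergence give, for admissible $\phi_i$ and continuous $F$ of polynomial growth,
\begin{equation}\label{eq:limit}
\int F(\phi_1,\dots,\phi_k)\,u_{a,t}\,d\gamma\longrightarrow\int F(\hat\phi_1,\dots,\hat\phi_k)\,d\mu_{a,t}.
\end{equation}
Integration by parts in the radius gives
\begin{equation}\label{eq:ell}
\frac12\int\Sc\,d\gamma^\sigma\longrightarrow\frac{\ell}{\sigma^2},\qquad\text{where }\ \ell:=\frac{L(M,g)}{4\pi\omega_{n-2}} .
\end{equation}
Theorem \ref{ext:Xu} shows that $\int\Ric(X,X)\,d\gamma^\sigma\to0$, also with the weight $u_{a,t}$ inserted. Finally, Lemma \ref{lem:convex}(a) gives
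\begin{equation}\label{eq:first}
\begin{split}
\int Fu_{a,t}\,\Delta\phi\,d\gamma={}&\int Fu_{a,t}\bigl(\phi-t\ip{\nabla b_a}{\nabla\phi}\bigr)d\gamma\\
&-\int u_{a,t}\ip{\nabla F}{\nabla\phi}\,d\gamma+o(1)
\end{split}
\end{equation}
whenever $F(p)$ and $\Lip F$ are bounded independently of $\lambda$. For $\phi=b_a$, the first integral on the right equals $\int F\,\partial_tu_{a,t}\,d\gamma$.

We use the Poincar\'e and concentration inequalities for Gaussian measure \cite{Le}. The first implies that a $k$-Lipschitz function $F$ on $\R^n$ satisfies
\begin{equation}\label{eq:Poincare}
\int F^2d\mu\le C\Bigl(\int F\,d\mu\Bigr)^2+Ck^2,\qquad \int F^2dN_z\le C(m^2+k^2),
\end{equation}
the latter provided that $N_z\{|F|\le m\}\ge1/2$.

\begin{lemma}\label{lem:positive}
Let $a\in\CC$ and $T\ge0$. Then $\mu_{a,T}$ has mass at most one, and
\begin{equation}\label{eq:drop}
\int_0^T\!\!\int u_{a,t}\,\Delta b_a\,d\gamma\,dt\le\delta+o(1).
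\end{equation}
If $\phi$ is admissible and $\mu_{a,T}\{\hat\phi\le m\}>1/2$, then
\[
\mu_{a,T}\{\hat\phi>m+r\Lip\phi\}\le e^{-r^2/2}\qquad(r>0).
\]
\end{lemma}

\begin{proof}
Let $q=\exp_p(\lambda Ta)$. By the formula for $d_\infty$, the limit \eqref{eq:limit} with $t=T$ is unchanged if $u_{a,T}\,d\gamma$ is replaced by $(2\pi)^{-n/2}e^{-d(q,\cdot)^2/2}dV$. By volume comparison, this measure is the image under $\exp_q$ of a measure on the injectivity domain that is at most the standard Gaussian. On that domain $\exp_q$ is $1$-Lipschitz. This gives the mass bound and, by Gaussian concentration, the last assertion. By \eqref{eq:first}, the left side of \eqref{eq:drop} tends to $\mu_{a,T}(\CC)-\mu(\CC)\le\delta$.
\end{proof}

Define the admissible function $h$ and the \emph{mean defect} $\kappa$ by
\[
h=\int b_\xi\,d\mu(\xi),\qquad \kappa=\int\hat h\,d\mu .
\]
Thus $\hat h(a)=\int\beta(a,\cdot)\,d\mu$. By \eqref{eq:first}, $\hat h(a)=\lim\int\Delta b_a\,d\gamma\ge0$.

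\begin{lemma}\label{lem:Lip}
We have $\Lip h\le\sqrt\delta$. If $\phi$ is admissible and $\hat\phi\ge0$, then
\[
\Lip\phi\le3\int\hat\phi\,d\mu .
\]
In particular, $\int\hat h^2\,d\mu\le C\kappa^2$.
\end{lemma}

\begin{proof}
Fix a unit vector $\zeta\in\CC$. Choose points $x_k$ to which Theorem \ref{ext:Hu} applies, at distance at most one from $\exp_p(k\zeta)$ in the metric $g$, and let $v_k=X/\rho$ at $x_k$. By Lemma \ref{lem:convex}(a), $\ip{\nabla b_\xi(x_k)}{v_k}\to\beta(\xi,\zeta)$. So the image of $\mu$ under $\beta(\cdot,\zeta)$ is at most the standard Gaussian on $\R$, and it has mass $1-\delta$. The Cauchy--Schwarz inequality gives
\[
\hat h(\zeta)\le\sqrt\delta,\qquad \int\beta(\cdot,\zeta)_+\,d\mu\ge\frac1{\sqrt{2\pi}}-\sqrt\delta\ge\frac13 .
\]

If $\hat\phi\ge0$, Lemma \ref{lem:convex}(b) shows that $\Lip\phi=\max_{|\zeta|=1}\hat\phi(\zeta)$. This proves the bound for $h$. Now let $\zeta$ attain the maximum, and take $w_k\in\partial\phi(x_k)$. Since $\ip{w_k}{v_k}\to\Lip\phi\ge|w_k|$, we have $w_k=(\Lip\phi)v_k+o(1)$. Parts (a) and (c) of Lemma \ref{lem:convex} then give $\hat\phi\ge(\Lip\phi)\,\beta(\cdot,\zeta)_+$, and we integrate. The last assertion follows from \eqref{eq:Poincare}.
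\end{proof}

\section{Pairs of rays and a convex cutoff}

\begin{notation}
A \emph{pair} is $(a,a')\in\CC^2$ with $|a|=|a'|$. To it we attach
\[
\psi=b_a+b_{a'},\qquad e=\Lip\psi,\qquad \Psi=\int\hat\psi\,d\mu=\hat h(a)+\hat h(a').
\]
The pair is \emph{opposite} if it has the form $(\xi,-\xi)$.
\end{notation}

For every pair, $|w+w'|\le e$ when $w\in\partial b_a(x)$ and $w'\in\partial b_{a'}(x)$. Since $a\in\partial b_a(p)$, this includes $|a+a'|\le e$. Almost everywhere,
\begin{equation}\label{eq:half}
\ip{\nabla\psi}{\nabla b_a}=\tfrac12|\nabla\psi|^2\in[0,e^2/2].
\end{equation}
For an opposite pair, $0\in\partial\psi(p)$. So $\psi\ge0$, and Lemma \ref{lem:Lip} and \eqref{eq:Poincare} give
\begin{equation}\label{eq:opposite}
e\le3\Psi,\qquad \int\hat\psi^2\,d\mu\le C\Psi^2 .
\end{equation}

\begin{lemma}\label{lem:transport}
Let $(a,a')$ be a pair, let $c\ge0$, and let $\phi$ be admissible. Put $k=\hat\phi(a')+e\Lip\phi$; if $\phi=\psi$ we may take $k=0$ instead. Then, for every $m$,
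\begin{align*}
\mu_{a,-c}\{\hat\phi>m+ck\}&\le\mu\{\hat\phi>m\},\\
\mu_{a,-c}(\CC)&\ge1-\delta-Cc(\Psi+e)-c^2e^2 .
\end{align*}
\end{lemma}

\begin{proof}
Lemma \ref{lem:convex}(c), or \eqref{eq:half} when $\phi=\psi$, gives $k+\ip{\nabla\phi}{\nabla b_a}\ge0$. Let $F\ge0$ be smooth, Lipschitz and nondecreasing. By \eqref{eq:first},
\[
\frac d{ds}\int F(\phi-ks)\,u_{a,-s}\,d\gamma\le-\int F'u_{a,-s}\bigl(k+\ip{\nabla\phi}{\nabla b_a}\bigr)d\gamma+o(1)\le o(1).
\]
This proves the first inequality. Next, $\Delta b_a\le\Delta\psi$, so \eqref{eq:first} and \eqref{eq:half} give
\[
-\frac d{ds}\int u_{a,-s}\,d\gamma\le\int u_{a,-s}\,\Delta\psi\,d\gamma+o(1)\le\int u_{a,-s}\,\psi\,d\gamma+se^2+o(1).
\]
Here we used $\mu_{a,-s}(\CC)\le1$, which follows from $\beta(a,\eta)\ge\ip a\eta$. By the first inequality and \eqref{eq:Poincare}, $\int\hat\psi\,d\mu_{a,-s}\le\int\hat\psi_+\,d\mu\le C(\Psi+e)$. Integrate over $0\le s\le c$.
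\end{proof}

We shall need to cut off the points that belong to no pair with small $e$ and $\Psi$. This can be done with a convex function. Let $\mathcal P$ be the set of $(\zeta,\zeta')\in\CC^2$ such that
\[
|\zeta|\le1,\qquad|\zeta'|\le1,\qquad\beta(\zeta,\cdot)+\beta(\zeta',\cdot)+\hat h\ge0 .
\]
Put
\[
H=\sup_{\mathcal P}\,(b_\zeta+b_{\zeta'}),\qquad G=H+h .
\]
Both functions are admissible, $\hat H=\sup_{\mathcal P}(\hat b_\zeta+\hat b_{\zeta'})\ge0$, and $\Lip G\le3$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] For an opposite pair, $\hat G(\pm\xi)\le7\Psi$. Moreover $|\ip w{w'}|\le16\Psi$ for $w\in\partial G(x)$ and $w'\in\partial b_{\pm\xi}(x)$.
\item[(b)] Every $a\in\CC$ belongs to a pair $(a,a')$ with $e+\Psi\le C\hat G(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $(\zeta,\zeta')\in\mathcal P$,
\[
\beta(\xi,\zeta)+\beta(\xi,\zeta')\le2e-\beta(-\xi,\zeta)-\beta(-\xi,\zeta')\le2e+\hat h(-\xi).
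\]
So $\hat G(\xi)\le\Psi+2e\le7\Psi$, and likewise for $-\xi$. By Lemma \ref{lem:convex}(c), $-\hat G(\mp\xi)-3e\le\ip w{w'}\le\hat G(\pm\xi)$.

(b) Write $D=\hat H(a)$. For a unit vector $v\in T_xM$, Lemma \ref{lem:convex}(b) shows that $(\zeta(v),\zeta(-v))\in\mathcal P$ and that $\partial b_a(x)$ has width at most $D$ in the direction $v$. Hence $\partial b_a(x)$ has diameter at most $D$. It is a convex hull of vectors of length $|a|$, so each of its elements satisfies $|w|^2\ge|a|^2-D^2/2$.

If $0\le k$ and $k^2<|a|^2-D^2/2$, it follows that $b_a+k\rho$ has no local minimum. So $b_a\le-kr$ somewhere on every sphere $\{\rho=r\}$. Let $a'$ minimize $\beta(a,\cdot)$ among the vectors of $\CC$ of length $|a|$. If $|a|^2>D^2/2$, we obtain $\beta(a,a')\le-|a|^2+D^2/2$, and Lemma \ref{lem:convex}(c) gives $e^2\le2|a|^2+2\beta(a,a')\le D^2$. Otherwise $e\le2|a|\le2D$.

It remains to bound $\hat h(a')$. Let $y=\exp_p(sa')$, let $w'\in\partial b_{a'}(y)$ be the velocity of this ray, and take $w\in\partial h(y)$. Put $\zeta=\zeta(-w)$. For $\eta\in\CC$ and $w_\eta\in\partial b_\eta(y)$, Lemma \ref{lem:convex} gives
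\[
\beta(\eta,\zeta)\ge-\ip w{w_\eta}\ge-\hat h(\eta).
\]
So $(\zeta,0)\in\mathcal P$. Taking $\eta=a$, we get
\[
D\ge-\ip w{w_a}\ge\ip w{w'}-e\ge h(y)/s-e .
\]
Letting $s\to\infty$ gives $\hat h(a')\le D+e\le3D$.
\end{proof}

\section{Curvature inequalities along a ray}

\begin{notation}\label{not:ray}
For an opposite pair $(\xi,-\xi)$ and $t\ge0$, write
\[
b=b_\xi,\qquad b'=b_{-\xi},\qquad u_t=u_{\xi,t},\qquad \tilde u_t=u_{-\xi,-t}=u_te^{-t\psi}\le u_t,
\]
and
\begin{gather*}
P(t)=\int u_t\,\Delta b\,d\gamma,\qquad S(t)=\frac12\int u_t\Sc\,d\gamma,\\
Q(t)=\int u_t\Ric(\nabla b,\nabla b)\,d\gamma .
\end{gather*}
A \emph{cutoff of size $\Lambda$} is $\chi=\chi_0(G/\Lambda)$, where $\chi_0:\R\to[0,1]$ is piecewise linear and $1$-Lipschitz. We allow $\chi=1$, with $\Lambda=\infty$.
\end{notation}

\begin{lemma}\label{lem:Bochner}
Up to errors $o(1)$, the following inequalities hold for $t\ge0$:
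\begin{align}
-\int\chi\tilde u_t\Ric(\nabla b,\nabla b')\,d\gamma&\le-\frac d{dt}\int\chi\tilde u_t\,\Delta b\,d\gamma+\frac{C\Psi}\Lambda P(t),\label{eq:B1}\\
-\frac d{dt}\int\chi u_t\,\Delta b\,d\gamma&\le\int\chi u_t\Ric(\nabla b,\nabla b)\,d\gamma+C\Bigl(\frac\Psi\Lambda+te^2\Bigr)P(t),\label{eq:B2}\\
-\int u_t\Ric(\nabla b,\nabla b')\,d\gamma&\le-P'(t)+\int u_t\psi\,\Delta b\,d\gamma,\label{eq:B3}\\
-S'(t)&\le tQ(t).\label{eq:B4}
\end{align}
\end{lemma}

\begin{proof}
Fix $\lambda$, and let $b^k$ and $\phi^k$ be approximations from Theorem \ref{ext:GW} of $b$ and of $\phi\in\{b,b'\}$. We omit errors that vanish as $k\to\infty$; in particular we treat both Hessians as nonnegative. If $x_k\to x$, every limit of $\nabla\phi^k(x_k)$ lies in $\partial\phi(x)$. Hence the gradients converge almost everywhere. For the same reason, the bounds on subgradients proved above hold for the approximations, uniformly on compact sets. The Hessians have mass of polynomial growth, uniformly in $k$, so the Gaussian weights justify all integrations by parts.

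Put $B=\nabla^2b^k$ and $\mathcal T=(\tr B)g-B$. Then $0\le\mathcal T\le(\tr B)g$ and $\operatorname{div}\mathcal T=-\Ric(\nabla b^k,\cdot)$. Let $W$ be one of the weights $\chi\tilde u_t$, $\chi u_t$. Since $\ip{\mathcal T}{\nabla^2\phi^k}\ge0$, integration by parts gives
\begin{equation}\label{eq:master}
0\le\int W\Ric(\nabla b^k,\nabla\phi^k)\,d\gamma+\int\mathcal T\bigl(WX-\nabla W,\nabla\phi^k\bigr)\,d\gamma .
\end{equation}
We examine the parts of the last integral.

\emph{The radial part.} Along a minimizing segment from $p$,
\[
\int_0^rs\,\partial_s^2b^k\,ds=r\,\partial_rb^k-b^k=(1+r)\,o(1)
\]
by Lemma \ref{lem:convex}(a). Since $J(s,u)\le s^{n-1}$, it follows that $\int WB(X,X)\,d\gamma=o(1)$. By the Cauchy--Schwarz inequality for $B$, also $\int WB(X,\nabla\phi^k)\,d\gamma=o(1)$. Using Lemma \ref{lem:convex}(a) again,
\begin{equation}\label{eq:radial}
\int W\mathcal T(X,\nabla\phi^k)\,d\gamma=\int W\phi\,\tr B\,d\gamma+o(1).
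\end{equation}

\emph{The gradient directions.} The set $\partial b(x)$ has diameter at most $2e$ and is a convex hull of vectors of length $|\xi|$. So
\begin{equation}\label{eq:jump}
\ip{w_1}{w_2}\ge|\xi|^2-2e^2\qquad\bigl(w_1,w_2\in\partial b(x)\bigr).
\end{equation}
Let $U$ be $u_t$ or $\tilde u_t$. Integrating by parts,
\[
\int UB(\nabla b^k,\nabla b^k)\,d\gamma=\frac12\int\bigl(|\xi|^2-|\nabla b^k|^2\bigr)\bigl(U\tr B+\ip{\nabla U-UX}{\nabla b^k}\bigr)d\gamma .
\]
The term without $\tr B$ tends to zero as $k\to\infty$, by dominated convergence. The other term is at most $e^2\int U\tr B\,d\gamma$. Each of the fields $Y=\nabla b$ and $Y=\nabla\phi^k$ lies within $2e$ of $\pm\nabla b^k$. Therefore
\begin{equation}\label{eq:BYY}
\int UB(Y,Y)\,d\gamma\le Ce^2\int U\tr B\,d\gamma .
\end{equation}

\emph{The cutoff.} By Lemma \ref{lem:G}(a), \eqref{eq:BYY} and the Cauchy--Schwarz inequality,
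\begin{equation}\label{eq:cutoff}
\int U\bigl|\mathcal T(\nabla\chi,\nabla\phi^k)\bigr|\,d\gamma\le\frac{C(\Psi+e)}\Lambda\int U\tr B\,d\gamma\le\frac{C\Psi}\Lambda P(t).
\end{equation}

We now insert \eqref{eq:radial} and \eqref{eq:cutoff} in \eqref{eq:master} and let $k\to\infty$.

For \eqref{eq:B1}, take $W=\chi\tilde u_t$ and $\phi=b'$. The remaining term satisfies $t\,\mathcal T(\nabla b',\nabla\phi^k)\le t|\xi|^2\tr B$, and $(b'+t|\xi|^2)\tilde u_t=-\partial_t\tilde u_t$.

For \eqref{eq:B2}, take $W=\chi u_t$ and $\phi=b$. By \eqref{eq:jump} and \eqref{eq:BYY},
\[
-t\int W\mathcal T(\nabla b,\nabla b^k)\,d\gamma\le-t|\xi|^2\int W\tr B\,d\gamma+Cte^2P(t),
\]
and $(b-t|\xi|^2)u_t=\partial_tu_t$.

For \eqref{eq:B3}, take $W=u_t$ and $\phi=b'$. Here $-t\,\mathcal T(\nabla b,\nabla\phi^k)\le t|\xi|^2\tr B$, and $(b'+t|\xi|^2)u_t=\psi u_t-\partial_tu_t$.

Finally, the tensor $E=\frac12\Sc g-\Ric$ is divergence-free, and it is nonnegative because $K_g\ge0$. Pairing it with $\nabla^2b^k$ and letting $k\to\infty$ gives
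\[
0\le\int u_tE(X-t\nabla b,\nabla b)\,d\gamma=S'(t)+tQ(t)-\int u_t\Ric(X,\nabla b)\,d\gamma+o(1).
\]
The last integral is $o(1)$ by Theorem \ref{ext:Xu} and the Cauchy--Schwarz inequality. This is \eqref{eq:B4}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $t\ge0$ and $\sigma^2=1+t^2$. Then
\begin{align*}
\int S(t)\,d\mu_*(\xi)&\le\ell\,\sigma^{-2}+o(1),\\
\iint\chi u_t\Ric(\nabla b,\nabla b)\,d\gamma\,d\mu_*(\xi)&\le\sigma^{-2}\int\chi\Sc\,d\gamma^\sigma+o(1).
\end{align*}
In particular, $\int Q(t)\,d\mu_*\le2\ell\,\sigma^{-4}+o(1)$.
\end{lemma}

\begin{proof}
Fix $x$ and put $w=\nabla b_\xi(x)$. By Lemma \ref{lem:convex}(a), $u_t(x)\le e^{t\ip wX-t^2|w|^2/2}$. By Theorem \ref{ext:Hu}, the image of $u_t(x)\mu$ under $\xi\mapsto w$ is therefore at most $Z$ times the Gaussian with mean $tX/\sigma^2$ and covariance $\sigma^{-2}g$, where
\begin{equation}\label{eq:Z}
Z=\sigma^{-n}e^{t^2\rho^2/2\sigma^2}=d\gamma^\sigma/d\gamma .
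\end{equation}
Under this Gaussian, $\Ric(w,w)$ has mean at most $\sigma^{-2}\Sc+\Ric(X,X)$. Now use \eqref{eq:ell} and Theorem \ref{ext:Xu}.
\end{proof}

\section{The estimate of the mean defect}

We prove that $\kappa\le C\delta$. At this stage $\kappa$ could be large in high dimensions, so the gradients of $b$ and $b'$ are not known to be almost opposite in norm. We show first that they are almost opposite, on average, in each fixed direction. Let $K\ge1$ be an absolute constant to be chosen, and put
\[
\Lambda=K(1+\kappa),\qquad \mathcal G=\{\xi:\ \pm\xi\in\CC,\ \hat h(\pm\xi)\le\Lambda\}.
\]

\begin{lemma}\label{lem:pointwise}
There is an absolute constant $c_1\in(0,1)$ with the following property. Suppose that $\delta\le c_1$, $K\ge1/c_1$ and $0\le t\le c_1/\Lambda$. Then, for almost every $x$ with $G(x)\le4\Lambda$,
\[
-\int_{\mathcal G}\Ric(\nabla b,\nabla b')\,\tilde u_t(x)\,d\mu_*(\xi)\ge\Bigl(\frac1{100}-o(1)\Bigr)Z\,\Sc(x).
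\]
Here $Z$ is given by \eqref{eq:Z}, and $o(1)$ is uniform for bounded $\rho(x)$.
\end{lemma}

\begin{proof}
Put $\sigma^2=1+t^2$ and $c=t/\sigma$. Let $a\in\CC$ be the vector $\tilde x$ in the rescaled metric. For large $\lambda$, Lemma \ref{lem:convex}(a) gives $\hat G(a)\le5\Lambda$. By Lemma \ref{lem:G}(b), $a$ belongs to a pair $(a,a')$ whose constants satisfy $c\,(e_a+\Psi_a)\le Cc_1$.

Fix a unit vector $v\in T_xM$ and put $\phi=b_{\zeta(v)}+b_{\zeta(-v)}$. By Lemmas \ref{lem:convex}(b) and \ref{lem:Lip} and the symmetry of $\beta$,
\[
\hat\phi\ge0,\qquad\int\hat\phi\,d\mu\le2\sqrt\delta,\qquad\Lip\phi\le6\sqrt\delta,\qquad\hat\phi(a)+\hat\phi(a')\le2e_a .
\]

\emph{Step 1.} For a sufficiently large absolute constant $C_0$, let
\[
\mathcal B=\{\eta\in\CC:\ \hat h(\eta)\le\Lambda,\ \hat\phi(\eta)\le\delta^{1/4}+C_0c_1\}.
\]
Markov's inequality gives $\mu\{\hat h>\Lambda/2\}\le2/K$ and $\mu\{\hat\phi>\delta^{1/4}\}\le2\delta^{1/4}$. Apply Lemma \ref{lem:transport} to $h$ and to $\phi$, for both orders of the pair. With $\tau=Cc_1^{1/4}$, it gives
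\[
\mu_{a,-c}(\mathcal B)\ge1-\tau,\qquad\mu_{a',-c}(\mathcal B)\ge1-\tau .
\]
Since $\beta$ dominates the Euclidean product, $\mu_{a,-c}\le jN_{-ca}$ and $\mu_{a',-c}\le jN_{-ca'}$. The total variation distance between $N_{-ca'}$ and $N_{ca}$ is at most $c|a+a'|\le Cc_1$. After increasing the constant in $\tau$, we conclude that
\begin{equation}\label{eq:both}
\int_{\mathcal B}j\,dN_{\pm ca}\ge1-\tau,\qquad\int_{\CC}\hat\phi^2\,dN_{\pm ca}\le Cc_1^{1/2}.
\end{equation}
The second bound follows from the first and \eqref{eq:Poincare}.

Define $d\nu=e^{-c\beta(a,\cdot)-c^2|a|^2/2}d\mu_*$, so that $\nu\le N_{-ca}$. Use $\min\{y,z\}\ge y-(1-z)$ with $y=(j\mathbf 1_{\mathcal B})(\eta)$ and $z=(j\mathbf 1_{\mathcal B})(-\eta)$. This gives
\begin{equation}\label{eq:numass}
\nu\bigl(\mathcal B\cap(-\mathcal B)\bigr)\ge\mu_{a,-c}(\mathcal B)-\int(1-j\mathbf 1_{\mathcal B})\,dN_{ca}\ge1-2\tau .
\end{equation}

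\emph{Step 2.} Substitute $\eta=-\sigma\xi$. By Lemma \ref{lem:convex}(a), the measure $\tilde u_t(x)\,d\mu_*(\xi)$ becomes $Z\,d\nu(\eta)$, up to an error that tends to zero in total variation, also after multiplication by $1+|\xi|^2$. If $\pm\eta\in\mathcal B$, then $\xi\in\mathcal G$. So by \eqref{eq:numass}, $\mathcal G$ has mass at least $(1-2\tau-o(1))Z$ for $\tilde u_t(x)\mu_*$.

By Lemma \ref{lem:convex}(b) and $\hat\psi\ge0$,
\[
|\ip{\nabla\psi(x)}v|\le\hat\psi(\zeta(v))+\hat\psi(\zeta(-v))=\hat\phi(\xi)+\hat\phi(-\xi)\le\hat\phi(\eta)+\hat\phi(-\eta).
\]
Hence \eqref{eq:both} gives
\begin{equation}\label{eq:small}
\int\ip{\nabla\psi}v^2\,\tilde u_t\,d\mu_*\le\bigl(Cc_1^{1/2}+o(1)\bigr)Z .
\end{equation}

By Theorem \ref{ext:Hu} and Lemma \ref{lem:convex}(a), the image of $\tilde u_t(x)\mu_*$ under $\xi\mapsto\nabla b'(x)$ is, up to $o(1)$, at most $Z$ times a Gaussian of covariance $\sigma^{-2}g\ge g/2$. So the set $\{|\ip{\nabla b'}v|\le1/4\}$ has mass at most $(0.3+o(1))Z$. For small $c_1$ it follows that
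\begin{equation}\label{eq:large}
\int_{\mathcal G}\ip{\nabla b'}v^2\,\tilde u_t\,d\mu_*\ge\Bigl(\frac1{32}-o(1)\Bigr)Z .
\end{equation}

Finally,
\[
-\ip{\nabla b}v\ip{\nabla b'}v\ge\tfrac12\ip{\nabla b'}v^2-\tfrac12\ip{\nabla\psi}v^2 .
\]
Combine this with \eqref{eq:small} and \eqref{eq:large}, and take $c_1$ small. Then sum over an orthonormal eigenbasis of $\Ric$ at $x$, weighting by the nonnegative eigenvalues.
\end{proof}

\begin{proposition}\label{prop:kappa}
If $\delta$ is smaller than an absolute constant, then $\kappa\le C\delta$.
\end{proposition}

\begin{proof}
Let $A(\lambda)=\int_{\{G\le2\Lambda\}}\Sc\,d\gamma$, computed at scale $\lambda$. This function is bounded for $\lambda\ge1$. Choose $N_k\to\infty$ so that
\[
\bar A=\lim_{k\to\infty}\frac1{N_k}\int_0^{N_k}A(e^s)\,ds
\]
exists. We refer to this operation as averaging over scales. It is unchanged when $\lambda$ is replaced by $\sigma\lambda$, and it annihilates terms that are $o(1)$.

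\emph{Step 1: an upper bound for $\bar A$.} Take a cutoff of size $\Lambda$ that equals one on $\{G\le3\Lambda\}$ and zero on $\{G\ge4\Lambda\}$. Integrate \eqref{eq:B1} over $0\le t\le c_1/\Lambda$. On $\mathcal G$ we have $\Psi\le2\Lambda$. So by \eqref{eq:drop}, the right side is at most $\hat h(\xi)+C\delta+o(1)$.

Now integrate over $\mathcal G$ and apply Lemma \ref{lem:pointwise}. The region where $\rho$ is large contributes a uniformly small amount, by the Gaussian decay. For $\sigma\le\sqrt2$, rescaling gives $\int\chi\Sc\,d\gamma^\sigma\ge A(\sigma\lambda)/2$. After averaging over scales, we obtain
\begin{equation}\label{eq:Abar}
\frac{c_1}{\Lambda}\cdot\frac{\bar A}{200}\le\kappa+C\delta .
\end{equation}

\emph{Step 2: a lower bound at $t=0$.} Now take a cutoff of size $\Lambda$ that equals one on $\{G\le\Lambda\}$ and zero on $\{G\ge2\Lambda\}$. Put $m_\xi(t)=\int\chi u_t\,\Delta b\,d\gamma\le P(t)$. Since $\int\Psi\,d\mu_*\le2\kappa$, Lemma \ref{lem:G}(a) gives $\mu\{\hat G>\Lambda\}\le\delta+14/K$. By \eqref{eq:first} and \eqref{eq:opposite},
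\begin{align*}
m_\xi(0)+m_{-\xi}(0)&\ge\int_{\{\hat G\le\Lambda\}}\hat\psi\,d\mu-\frac{3e}\Lambda-o(1)\\
&\ge\Psi\Bigl(1-C\sqrt{\delta+1/K}\Bigr)-o(1).
\end{align*}
The measure $\mu-\mu_*|_{\mathcal G}$ has mass at most $\delta+2/K$, and $\int\hat h^2d\mu\le C\kappa^2$. Hence
\[
\int_{\mathcal G}\Psi\,d\mu_*=2\int_{\mathcal G}\hat h\,d\mu_*\ge2\kappa-C\kappa\sqrt{\delta+1/K}.
\]
Fix an absolute $K\ge1/c_1$ so large that, for all small $\delta$, these two bounds imply
\begin{equation}\label{eq:m0}
\int_{\mathcal G}m_\xi(0)\,d\mu_*\ge\frac\kappa4-o(1).
\end{equation}

\emph{Step 3: comparison.} Let $T=c_1/(1600\Lambda)$, and let $\xi\in\mathcal G$. For $t\le T$ we have $\Psi/\Lambda+te^2\le C\Lambda$. So \eqref{eq:B2} and \eqref{eq:drop} give
\[
m_\xi(0)\le P(t)+\int_0^T\!\!\int\chi u_s\Ric(\nabla b,\nabla b)\,d\gamma\,ds+C\Lambda\delta+o(1).
\]
Average over $t\in[0,T]$. By \eqref{eq:drop}, the first term contributes at most $\delta/T+o(1)\le C\Lambda\delta+o(1)$.

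Next integrate over $\mathcal G$. Use Lemma \ref{lem:average}, together with $\int\chi\Sc\,d\gamma^\sigma\le A(\sigma\lambda)$, and average over scales. By \eqref{eq:m0} and \eqref{eq:Abar},
\[
\frac\kappa4\le T\bar A+C\Lambda\delta\le\frac\kappa8+C\delta(1+\kappa).
\]
Since $\kappa$ is finite and $C$ is absolute, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antipode}]
Let $(\xi,-\xi)$ be an opposite pair and $x=\exp_p(s\xi)$. Let $w\in\partial b(x)$ be the velocity of the ray, and let $w'\in\partial b'(x)$ be a limit of gradients. Then
\[
e^2\ge|w+w'|^2\ge2|\xi|^2+2b'(x)/s .
\]
Letting $s\to\infty$ gives
\[
e^2\ge2|\xi|^2\bigl(1+\cos\angle_\infty(\xi,-\xi)\bigr)\ge\frac4{\pi^2}|\xi|^2\bigl(\pi-\angle_\infty(\xi,-\xi)\bigr)^2 .
\]
On the other hand, \eqref{eq:opposite}, Lemma \ref{lem:Lip} and Proposition \ref{prop:kappa} give $\int e^2\,d\mu_*\le C\delta^2$. Under $N_0$, the length and the direction of $\xi$ are independent, and $|\xi|^2$ has mean $n$. The theorem follows.
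\end{proof}

\section{The first-order sharp bound and rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta>0$ be small, and put $T=\delta^{-1/2}$. By Proposition \ref{prop:kappa}, Markov's inequality and \eqref{eq:opposite}, there is a set $\mathcal G_0$ with $\mu_*(\mathcal G_0)\ge1/2$ on which $e+\Psi\le C\delta$. Fix $\xi\in\mathcal G_0$. We omit the errors $o(1)$.

\emph{Step 1: the main term.} By \eqref{eq:ell} and \eqref{eq:B4},
\[
\ell=S(0)\le S(T)+\int_0^TtQ\,dt .
\]
Write $\nabla b=\nabla\psi-\nabla b'$. Since $\Ric(\nabla\psi,\nabla\psi)\le e^2\Sc$, inequality \eqref{eq:B3} gives
\[
Q\le-P'+\int u_t\psi\,\Delta b\,d\gamma+e\sqrt{2QS}.
\]
By \eqref{eq:drop},
\[
-\int_0^TtP'\,dt=\int_0^TP\,dt-TP(T)\le\delta .
\]
Therefore
\begin{equation}\label{eq:main}
\ell\le\delta+S(T)+C\delta\int_0^Tt\sqrt{QS}\,dt+\int_0^Tt\int u_t\psi\,\Delta b\,d\gamma\,dt .
\end{equation}

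\emph{Step 2: concentration of $\psi$.} We have $\mu_{\xi,T}\ge\mu_{-\xi,-T}$, because $\hat\psi\ge0$. By Lemma \ref{lem:transport}, the latter measure has mass at least $1-C\sqrt\delta$, and it gives mass at most $1/4$ to $\{\hat\psi>4\Psi\}$. So Lemma \ref{lem:positive} applies to $\psi$. With
\[
m=4\Psi+2e\sqrt{\log(1/\delta)}\le C\delta\sqrt{\log(1/\delta)},
\]
it gives $\int(\hat\psi-m)_+\,d\mu_{\xi,T}\le C\delta^3$. By \eqref{eq:first} and \eqref{eq:half},
\[
\int u_t(\psi-m)_+\,\Delta b\,d\gamma\le\frac d{dt}\int u_t(\psi-m)_+\,d\gamma .
\]
Hence the last term in \eqref{eq:main} is at most
\begin{equation}\label{eq:psi}
m\int_0^TtP\,dt+CT\delta^3 .
\end{equation}

\emph{Step 3: decay of $P$.} Let $\theta(t)=t^2$ on $[0,T]$, and $\theta(t)=T^2+T-t$ on $[T,T+T^2]$. Multiply \eqref{eq:B2}, with $\chi=1$, by $\theta$ and integrate by parts. Since $\theta\le t^2$ and $t\theta e^2\le CT^4\delta^2=C$, inequality \eqref{eq:drop} gives
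\begin{equation}\label{eq:tP}
2\int_0^TtP\,dt\le\int_0^{T+T^2}t^2Q\,dt+C\delta .
\end{equation}

\emph{Step 4: averaging.} Insert \eqref{eq:psi} and \eqref{eq:tP} in \eqref{eq:main}, and average over $\mathcal G_0$. By Lemma \ref{lem:average}, the averages of $S(t)$ and $Q(t)$ are at most $2\ell/(1+t^2)$ and $4\ell/(1+t^2)^2$. The functions $t(1+t^2)^{-3/2}$ and $t^2(1+t^2)^{-2}$ are integrable on $(0,\infty)$. Letting $\lambda\to\infty$, we obtain
\[
\ell\le\delta+C\delta\sqrt{\log(1/\delta)}\,(\ell+\delta).
\]
The number $\ell$ is finite by Theorem \ref{ext:Xu}. So for $\delta\le\varepsilon_0$,
\[
\ell\le\delta+C\delta^2\sqrt{\log(1/\delta)},
\]
which is the first assertion.

After decreasing $\varepsilon_0$, this gives $\ell<2\delta$ whenever $0<\delta\le\varepsilon_0$. Thus \eqref{eq:Xu} holds with strict inequality in that range. If $\delta=0$, the equality case of Bishop--Gromov comparison gives $(M,g)\cong\R^n$, and both sides of \eqref{eq:Xu} vanish.
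\end{proof}

\end{document}
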